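\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\addtocounter{paraga}{1}\noindent{\bf\arabic{paraga}.}\ }

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Periodic approximations, stability and instability under quasi-periodic forcing: the Chirikov--Lochak conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
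We consider analytic perturbations of a convex integrable Hamiltonian with $n$ degrees of freedom which depend quasi-periodically on time, with $m$ frequencies. A conjecture of Chirikov and Lochak asserts that Nekhoroshev's estimates hold with the exponent $1/(2(n+1+\tau))$, where $\tau$ is the Diophantine exponent of the forcing. We prove this conjecture for $m=2$ and disprove it for every $m\geq 3$. For each Diophantine forcing with at least three frequencies and each $n\geq4$, we construct orbits whose actions drift by a distance of order one in a time $\exp(C\eps^{-1/(3n-7)})$. For almost every forcing with three frequencies, we show that the optimal exponent is $1/(3n+O(1))$. The stability and instability results both rest on approximation by linearly independent periodic vectors.
\end{abstract}

\section{Introduction and main results}\label{s1}

\paraga Let $n,m\geq1$ be integers, let $\T=\R/2\pi\Z$, and let $B_R\subset\R^n$ be the closed Euclidean ball of radius $R$ around the origin. For a real-analytic function $f$ on $\T^{n+m}\times B_R$, we write $|f|_s$ for the supremum norm of its holomorphic extension to the set where each angle has imaginary part of modulus less than $s$ and the action is at distance less than $s$ from $B_R$. Given $\alpha\in\R^m\setminus\{0\}$, we study Hamiltonians of the form
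\begin{equation}\label{H}\tag{H}
\begin{cases}
H(\theta,I,t)=h(I)+f(\theta,t\alpha,I),\quad (\theta,I)\in\T^n\times B_R,\\
|h|_s\leq M,\quad \nabla^2h\geq M^{-1}\mathrm{Id}\ \text{ on }B_R,\quad |f|_s\leq\eps .
\end{cases}
\end{equation}
The actions are constant when $\eps=0$, and one wants to know for how long they remain almost constant when $\eps>0$.

We call $a,b>0$ \emph{stability exponents} for $(n,\alpha)$ if for all $R,s,M$ there are $\eps_0,c,C>0$ such that, for every $H$ as in~\eqref{H} with $\eps\leq\eps_0$, every solution with $I(0)\in B_{R/2}$ satisfies
\[ |I(t)-I(0)|\leq C\eps^b,\qquad |t|\leq\exp(c\eps^{-a}). \]
We denote by $a_*(n,\alpha)$ the supremum of those $a$ for which this holds with some $b>0$.

\paraga For autonomous perturbations, such estimates are due to Nekhoroshev \cite{Nek77}. The values $a=b=1/(2n)$, in agreement with a prediction of Chirikov \cite{Chi79}, were obtained by Lochak and Neishtadt \cite{Loc92,LN92} and by P\"oschel \cite{Pos93}. The system~\eqref{H} becomes autonomous if one adds the angles $\varphi=t\alpha$ and conjugate actions $J\in\R^m$, and its integrable part is then $h(I)+\alpha\cdot J$. For $m=1$ this function is quasi-convex, and the same works give $a=b=1/(2(n+1))$. For $m\geq2$ it is not even steep, so they do not apply.

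Recall that $\alpha$ is Diophantine with exponent $\tau\geq m-1$ if there is $\gamma>0$ such that $|l\cdot\alpha|\geq\gamma|l|^{-\tau}$ for all $l\in\Z^m\setminus\{0\}$. The following statement goes back to Chirikov and Lochak (see \cite{Chi79,LMS03}, and \cite{Bou16} for this formulation).

\begin{conjecture}
If $\alpha$ is Diophantine with exponent $\tau$, then $a=b=\frac{1}{2(n+1+\tau)}$ are stability exponents for $(n,\alpha)$.
\end{conjecture}

For $\tau=m-1$, it says that each forcing frequency costs no more than one degree of freedom. We shall see that this is true for two frequencies and false for three or more.

Our starting point is the method of Bounemoura \cite{Bou13}, which builds on \cite{Loc92,BN12,BF13}. It replaces a frequency vector by several linearly independent periodic vectors, and treats them one after the other. Here a non-zero vector $v$ is periodic, and $T>0$ is a period of $v$, if $Tv$ is an integer vector. In \cite{Bou13} the method produces normal forms near one torus of an autonomous system. We use successive periodic approximations to confine all the orbits of~\eqref{H}. We also use the idea in the opposite direction, building a path of instability out of two independent periodic approximations of $\alpha$.

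\paraga We begin with the instability result.

\begin{theorem}\label{thminst}
Let $m\geq3$, $n\geq4$, $s>0$, and let $\alpha\in\R^m$ be Diophantine. There exist $C>0$, a sequence $\eps_j\to0$ and real trigonometric polynomials $f_j$ on $\T^{n+m}$, with $|f_j|_s\leq\eps_j$, such that the Hamiltonian $\frac12|I|^2+f_j(\theta,t\alpha)$ has a solution whose action $I^j(t)$ satisfies
\[ \lim_{j\to\infty}I^j(0)=0,\qquad \lim_{j\to\infty}I^j(t_j)=(0,\dots,0,1) \]
for some times $0<t_j\leq\exp\big(C\eps_j^{-\frac{1}{3n-7}}\big)$.
\end{theorem}

\begin{corollary}\label{corinst}
Let $m\geq3$, and let $\alpha\in\R^m$ be Diophantine with exponent $\tau$. Then $a_*(n,\alpha)\leq1/(3n-7)$ for $n\geq4$. In particular, the conjecture fails for $(n,\alpha)$ whenever $n>2\tau+9$.
\end{corollary}

For instance, it fails for $\alpha=(1,2^{1/3},2^{2/3})$ and all $n\geq14$. It cannot be repaired by lowering $b$, or by restricting to a special class of Diophantine vectors.

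\paraga We now turn to stability, first for two or three frequencies.

\begin{theorem}\label{thmstab}
Let $n\geq1$.
\begin{itemize}
\item[(i)] For every $\alpha\in\R^2\setminus\{0\}$, $a=b=\frac{1}{2(n+2)}$ are stability exponents.
\item[(ii)] If $\alpha\in\R^3$ is Diophantine with exponent $\tau$, then $a=b=\frac{1}{(n+2)(\tau+1)}$ are stability exponents.
\end{itemize}
\end{theorem}

For $m=2$ one has $\tau\geq1$, so part (i) contains the conjecture in that case, with no arithmetic assumption. Since almost every $\alpha\in\R^3$ is Diophantine with every exponent $\tau>2$, part (ii) shows that the factor $3$ in Theorem~\ref{thminst} cannot be improved.

\begin{corollary}\label{corsharp}
The conjecture is true for $m=2$. For almost every $\alpha\in\R^3$ and all $n\geq4$,
\[ \frac{1}{3n+6}\leq a_*(n,\alpha)\leq\frac{1}{3n-7}. \]
\end{corollary}

Our last result shows that, for any number of frequencies, a Diophantine condition is not needed to obtain positive exponents.

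\begin{theorem}\label{thmall}
For all $n,m\geq1$ and every $\alpha\in\R^m\setminus\{0\}$, $a=b=\frac{1}{2m(n+1)}$ are stability exponents.
\end{theorem}

\paraga Let us relate these statements to earlier work. To our knowledge, the best result towards the conjecture is that of Bounemoura \cite{Bou16}, who obtained
\[ a=\frac{1}{2(n+1)(\tau+1)} \]
for Diophantine $\alpha$, with a confinement exponent $b$ better than ours. For other non-resonant vectors, he obtained estimates which depend on the small divisors of $\alpha$. Theorem~\ref{thmstab} improves this value of $a$ for $m=2,3$ and all $\tau$, and Theorem~\ref{thmall} improves it for all $m$ and all $\tau>m-1$.

For autonomous systems, the optimal exponent differs from $1/(2n)$ only by a bounded shift of $n$: see \cite{BM11,ZZ17} for stability and \cite{Bes96,Zha11} for instability. Theorem~\ref{thminst} changes the coefficient of $n$. The Hamiltonians we use are of the type introduced by Arnold \cite{Arn64}, and the orbits are found by the variational method of Bessi \cite{Bes96} (see also \cite{BB02}). The new ingredient is the path in frequency space which they follow. On the stability side, we use Nekhoroshev's trapping mechanism, together with the weighting of resonances by their covolume and the normal form lemma of \cite{Pos93}. The new ingredients there are a sign argument, which replaces steepness, and a change of metric adapted to a periodic approximation.

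Some questions are left open. For $m\geq3$, we do not decide the conjecture when $n\leq2\tau+9$, except if $\tau\geq(m-1)(n+1)$, where it follows from Theorem~\ref{thmall}. For $m\geq4$, we do not find the asymptotics of $a_*$. Also, as in \cite{Bes96,Zha11}, the perturbations $f_j$ are not multiples of a single function. They contradict estimates which are uniform over $|f|_s\leq\eps$, as Nekhoroshev's estimates are.

\paraga The paper is organized as follows. In \S\ref{s2} we deduce Theorems~\ref{thmstab} and~\ref{thmall} from a first approximation result, and in \S\ref{s3} we deduce Theorem~\ref{thminst} from a second one. Both approximation results are proved in \S\ref{s4}. Two analytic lemmas are postponed to an appendix.

Vectors are measured in the Euclidean norm, and $\Pi_E$ is the orthogonal projection onto a subspace $E$. We write $u\lesssim v$ if $u\leq Cv$, and $u=O(v)$ if $|u|\leq Cv$, where $C$ depends only on $n,m,\alpha,\gamma,\tau,R,s,M$.

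\section{Application to stability estimates}\label{s2}

\paraga Let $\cL$ be a lattice in $\R^\nu$ and let $K\geq1$. A vector of $\cL$ is \emph{short} if its norm is at most $K$, and a \emph{$K$-subspace} is a subspace spanned by short vectors. For such a subspace $\Lambda$, let $|\Lambda|$ be the covolume of $\cL\cap\Lambda$ in $\Lambda$, and set
\[ P(\Lambda)=K^{\dim\Lambda}|\Lambda|^{-1},\qquad P(\{0\})=1. \]
If $\Lambda'\subseteq\Lambda$ are $K$-subspaces, a basis of $\cL\cap\Lambda'$ can be completed by short vectors into a basis of $\Lambda$. Hence $|\Lambda|\leq K^{\dim\Lambda-\dim\Lambda'}|\Lambda'|$, which gives
\begin{equation}\label{mono}
1\leq P(\Lambda')\leq P(\Lambda).
\end{equation}
Here is the first approximation result.

\begin{proposition}\label{dio1}
Let $\Lambda$ be a $K$-subspace and let $w\in\R^\nu$ satisfy $\Pi_\Lambda w\neq0$. There exist $T>0$ and a non-zero vector $p\in\Lambda$ in the dual lattice of $\cL\cap\Lambda$ such that, if $\Lambda'$ is the span of the short vectors of $\Lambda\cap p^\perp$, then
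\[ |T\Pi_\Lambda w-p|\leq(2K)^{-1},\qquad KT|\Pi_\Lambda w|\,P(\Lambda')\leq C_\nu P(\Lambda), \]
where $C_\nu\geq1$ depends only on $\nu$.
\end{proposition}

Thus $p/T$ is a periodic approximation of $\Pi_\Lambda w$, relative to $\cL\cap\Lambda$. A short vector $k\in\Lambda\setminus\Lambda'$ has $|k\cdot p|\geq1$, and so $|k\cdot w|\geq(2T)^{-1}$. Setting $\sigma=(4KT)^{-1}$, we obtain
\begin{equation}\label{nonres}
|k\cdot w'|\geq K\sigma\quad\text{if $k\in\Lambda\setminus\Lambda'$ is short and $|w'-w|\leq\sigma$.}
\end{equation}

We shall apply this repeatedly along a curve. Fix a $K$-subspace $\Lambda_*$, a number $\eta>0$ and a continuous map $\Omega:\cI\to\R^\nu$ on a compact interval. A compact subinterval $\cJ$ is \emph{adapted} to a $K$-subspace $\Lambda\subseteq\Lambda_*$ if $|k\cdot\Omega(t)|\geq K\eta$ for all $t\in\cJ$ and all short $k\in\Lambda_*\setminus\Lambda$.

\begin{proposition}\label{trap}
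Suppose there is $G\geq1$ such that, whenever $\cJ$ is adapted to $\Lambda$,
\begin{equation}\label{steep}
\diam\Omega(\cJ)\leq G\rho,\qquad\text{where }\ \rho=\eta+\max_{\cJ}|\Pi_\Lambda\Omega|.
\end{equation}
Then $\diam\Omega(\cI)\leq\kappa P(\Lambda_*)\eta$, where $\kappa$ depends only on $\nu$ and $G$.
\end{proposition}

\begin{proof}
Let $\kappa_0=G$ and $\kappa_r=G(4C_\nu\kappa_{r-1}+1)$. We prove by induction on $r=\dim\Lambda$ that $\diam\Omega(\cJ)\leq\kappa_rP(\Lambda)\eta$ when $\cJ$ is adapted to $\Lambda$. This suffices, since $\cI$ is adapted to $\Lambda_*$. For $r=0$ the claim is~\eqref{steep}.

Let $r\geq1$, let $t_0\in\cJ$ maximize $|\Pi_\Lambda\Omega|$, and put $w=\Omega(t_0)$. If $|\Pi_\Lambda w|\leq4C_\nu\kappa_{r-1}P(\Lambda)\eta$, the claim follows from~\eqref{steep} and~\eqref{mono}. Otherwise, Proposition~\ref{dio1} gives $\Lambda'\subsetneq\Lambda$ and $\sigma$ with
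\[ \sigma>\kappa_{r-1}P(\Lambda')\eta\geq\eta . \]
Let $\cJ'\subseteq\cJ$ be the largest interval containing $t_0$ on which $|\Omega-w|\leq\sigma$. By~\eqref{nonres} it is adapted to $\Lambda'$, so $\diam\Omega(\cJ')\leq\kappa_{r-1}P(\Lambda')\eta<\sigma$. By continuity $\cJ'=\cJ$, and the claim follows from~\eqref{mono}.
\end{proof}

\paraga Now fix a solution of~\eqref{H} with $I(0)\in B_{R/2}$, and set
\[ N=n+m,\qquad\delta=\sqrt\eps,\qquad\Omega(t)=(\nabla h(I(t)),\alpha)\in\R^N . \]
We have $1\lesssim|\Omega(t)|\lesssim1$, and by convexity the increments of $I$ and of $\Omega$ have comparable norms. The dynamics enters only through the following consequence of averaging, which is derived in the appendix.

\begin{lemma}\label{average}
There are constants $c_0,C_0>0$ such that the following holds for small $\eps$. Let $K\geq C_0$, let $E$ be a subspace of $\R^N$, and let $\cJ$ be a compact interval of length at most $2e^{c_0K}$ on which $I(t)\in B_{3R/4}$ and
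\[ |k\cdot\Omega(t)|\geq C_0K\delta,\qquad k\in\Z^N\setminus E,\quad|k|\leq K. \]
Then there is a continuous curve $(I',J'):\cJ\to B_R\times\R^m$ with $|I'-I|\lesssim\delta$ such that, if $\Delta$ denotes the increment between any two times of $\cJ$,
\begin{equation}\label{cons}
|\Delta h(I')+\alpha\cdot\Delta J'|\lesssim\delta^2,\qquad|\Pi_{E^\perp}(\Delta I',\Delta J')|\lesssim\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmstab}]
Let $a$ be the exponent in the statement. Set $K=c\eps^{-a}$ and $\eta=C_0\delta$, where $c>0$ is a small constant on which the implicit constants below do not depend. We take $\eps$ small in terms of $c$, so that $K$ is large. A vector at a small distance $r$ from $\Omega(t)$ can be multiplied by a number $1+O(r)$ so that its component in $\R^m$ lies in $\alpha+\alpha^\perp$. We call this normalizing the vector.

\emph{Step 1: a periodic approximation of $\Omega(0)$.} Apply Proposition~\ref{dio1} with $\cL=\Z^N$, $\Lambda=\R^N$ and $w=\Omega(0)$. We get $p\in\Z^N\setminus\{0\}$, $T$, $\sigma=(4KT)^{-1}$ and a $K$-subspace $\Lambda_1\subseteq p^\perp$. Since $|p|\geq1$ and $P(\Lambda_1)\geq1$,
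\begin{equation}\label{top}
1\lesssim T\lesssim K^{N-1},\qquad K^{-N}\lesssim\sigma\lesssim K^{-1},\qquad P(\Lambda_1)\lesssim K^N\sigma .
\end{equation}
Let $\cI\subseteq[-e^{c_0K},e^{c_0K}]$ be the largest interval containing $0$ on which $|\Omega(t)-\Omega(0)|\leq\sigma$. On $\cI$ we have $|I(t)-I(0)|\lesssim K^{-1}$, so $I(t)\in B_{3R/4}$ and $\cI$ is compact. It is enough to prove that $\diam\Omega(\cI)<\sigma$, for then $\cI=[-e^{c_0K},e^{c_0K}]$.

\emph{Step 2: a change of metric.} If $m=2$, set $\phi=1$ and $\chi=\mathrm{Id}$, and let $e'\in\R^2$ be a unit vector orthogonal to $\alpha$.

If $m=3$, normalizing $p/T$ gives a multiple of $p$ of the form
\[ w_*=(v_*,\alpha+\lambda_*e),\qquad|w_*-\Omega(0)|\lesssim\sigma, \]
where $\lambda_*\geq0$ and $(e,e')$ is an orthonormal basis of $\alpha^\perp$. The vector $\alpha+\lambda_*e$ is proportional to an integer vector of norm $O(T)$. The integer vectors orthogonal to it thus form a lattice of rank two and covolume $O(T)$, which contains some $l\neq0$ with $|l|\lesssim T^{1/2}$. As $\gamma|l|^{-\tau}\leq|l\cdot\alpha|\leq\lambda_*|l|$, we get $\lambda_*\gtrsim T^{-(\tau+1)/2}$. Set $\phi=\min\{1,\lambda_*/\sigma\}$. By~\eqref{top}, and since $\tau\geq2$,
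\[ \phi^{-1}\lesssim\max\{1,K^{-1}T^{(\tau-1)/2}\}\lesssim K^{(n+2)(\tau-1)/2-1}. \]
Let $\chi$ be the symmetric linear map of $\R^N$ which multiplies $(0,e)$ by $\phi$ and fixes its orthogonal complement.

In both cases $\|\chi\|\leq1$, $\chi\Omega(t)=\Omega(t)$, and
\begin{equation}\label{small}
K^N\delta\phi^{-1}\lesssim K^{1/(2a)}\delta=c^{1/(2a)} .
\end{equation}
In particular $\eta\leq\sigma$ if $c$ is small. We shall apply Proposition~\ref{trap} with $\cL=\chi\Z^N$ and $\Lambda_*=\chi\Lambda_1$. This is a $K$-subspace for $\cL$. As $\chi$ shrinks volumes of any dimension at most by the factor $\phi$,
\begin{equation}\label{Pstar}
P(\Lambda_*)\lesssim K^N\sigma\phi^{-1}.
\end{equation}

\emph{Step 3: almost conserved quantities.} Let $\cJ\subseteq\cI$ be adapted to $\Lambda\subseteq\Lambda_*$, and let $\rho$ be as in~\eqref{steep}. We must show that $\diam\Omega(\cJ)\lesssim\rho$. Since this diameter is at most $2\sigma$, we may assume that $\rho\leq\sigma/2$.

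Put $E=\chi^{-1}\Lambda$, and let $k\in\Z^N\setminus E$ with $|k|\leq K$. Either $k\notin\Lambda_1$ and~\eqref{nonres} applies, or $\chi k$ is a short vector of $\Lambda_*\setminus\Lambda$. In both cases $|k\cdot\Omega(t)|\geq K\eta$ on $\cJ$. So Lemma~\ref{average} provides a curve $(I',J')$.

We claim that for each $t\in\cJ$, the space $E^\perp=\chi\Lambda^\perp$ contains a vector
\begin{equation}\label{wt}
w(t)=(v(t),\alpha+\lambda(t)e'),\qquad\lambda(t)\in\R,\qquad|w(t)-\Omega(t)|\lesssim\rho .
\end{equation}
Indeed, it contains $u=\Omega(t)-\chi\Pi_\Lambda\Omega(t)$, which is within $\rho$ of $\Omega(t)$. If $m=2$, we just normalize $u$. If $m=3$, then $E^\perp$ also contains $w_*$, because $E\subseteq\Lambda_1\subseteq p^\perp$. The component of $u$ along $(0,e)$ is at most $\phi\rho$ in modulus, so it equals $z\lambda_*$ with $|z|\leq\rho/\sigma\leq1/2$. The vector
\[ \frac{u-zw_*}{1-z}=\Omega(t)+O(\rho+|z|\sigma)=\Omega(t)+O(\rho) \]
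lies in $E^\perp$ and is orthogonal to $(0,e)$. Normalizing it proves the claim.

\emph{Step 4: the sign argument.} Let $\Delta$ be the increment from $t$ to $t'$. By~\eqref{cons} we have $w(t)\cdot(\Delta I',\Delta J')=O(\delta^2)$ and $\alpha\cdot\Delta J'=-\Delta h(I')+O(\delta^2)$. Moreover $\delta\lesssim\rho$, so $|v(t)-\nabla h(I'(t))|\lesssim\rho$ by~\eqref{wt}. Convexity now gives
\[ \lambda(t)\,e'\cdot\Delta J'=\Delta h(I')-v(t)\cdot\Delta I'+O(\delta^2)\geq\frac{|\Delta I'|^2}{2M}-O(\rho|\Delta I'|+\rho^2). \]
The right-hand side is positive if $|\Delta I'|\geq C_1\rho$, for a suitable constant $C_1$. Exchanging $t$ and $t'$ reverses the sign of $\Delta J'$. Therefore
\[ |I'(t)-I'(t')|\geq C_1\rho\quad\Longrightarrow\quad\lambda(t)\lambda(t')<0 . \]
If the connected set $I'(\cJ)$ had diameter at least $2C_1\rho$, it would contain three points at mutual distances at least $C_1\rho$. This is impossible, since three real numbers cannot have pairwise opposite signs. Hence $\diam I'(\cJ)\lesssim\rho$, and~\eqref{steep} holds with $G\lesssim1$.

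Proposition~\ref{trap}, together with~\eqref{small} and~\eqref{Pstar}, now gives $\diam\Omega(\cI)\lesssim c^{1/(2a)}\sigma$. This is less than $\sigma$ if $c$ is small enough.
\end{proof}

\paraga For an arbitrary number of frequencies, we first replace $\alpha$ itself by a periodic vector.

\begin{proof}[Proof of Theorem~\ref{thmall}]
Let $Q=\delta^{-1/m}$. By Dirichlet's theorem, there is a periodic vector $v\in\R^m$ with a period $S$ such that $1\leq S\lesssim Q^{m-1}$ and $|v-\alpha|\lesssim(SQ)^{-1}$. Set
\[ \eta=C_0\delta+|v-\alpha|,\qquad K=cQ^{1/(n+1)}, \]
with $c$ small, so that $SK^{n+1}\eta\lesssim c^{n+1}$. Let $\cL=\Z^n\times S^{-1}\Z$ and $\bar\Omega(t)=(\nabla h(I(t)),1)$. The map $\chi(x,y)=(x,v\cdot y)$, defined on $\R^n\times\R^m$, sends $\Z^N$ into $\cL$. Its norm is at most a constant $C_2\geq1$, and
\[ |k\cdot\Omega(t)-\chi k\cdot\bar\Omega(t)|\leq|k||v-\alpha|,\qquad k\in\Z^N . \]

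Apply Proposition~\ref{dio1} with $\Lambda=\R^{n+1}$ and $w=\bar\Omega(0)$. Non-zero vectors of the dual lattice have norm at least one. We thus get $\sigma\lesssim K^{-1}$ and a $K$-subspace $\Lambda_*$ with $P(\Lambda_*)\lesssim SK^{n+1}\sigma$, so that
\begin{equation}\label{small2}
\eta\leq P(\Lambda_*)\eta\lesssim c^{n+1}\sigma .
\end{equation}
Let $\cI$ be the largest interval containing $0$ on which $|t|\leq e^{c_0K/C_2}$ and $|\bar\Omega(t)-\bar\Omega(0)|\leq\sigma$. As before, it is enough to prove that $\diam\bar\Omega(\cI)<\sigma$. By~\eqref{small2} and Proposition~\ref{trap}, we only have to check~\eqref{steep} for $\bar\Omega$.

So let $\cJ$ be adapted to $\Lambda\subseteq\Lambda_*$, where we may assume that $\rho\leq\sigma$. If $k\in\Z^N\setminus\chi^{-1}\Lambda$ and $|k|\leq K/C_2$, then $\chi k$ is short and not in $\Lambda$. On $\cJ$ we then have $|\chi k\cdot\bar\Omega|\geq K\eta$, by~\eqref{nonres} or by adaptedness, and so $|k\cdot\Omega|\geq C_0K\delta$. Thus Lemma~\ref{average} applies with $E=\chi^{-1}\Lambda$ and with $K/C_2$ in place of $K$.

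For the increment between two times $t_0,t_1\in\cJ$, the vector $Z=(\Delta I',v\cdot\Delta J')$ is therefore at distance $O(\delta^2)$ from $\Lambda$. It follows that
\[ |\nabla h(I'(t_i))\cdot\Delta I'+v\cdot\Delta J'|\lesssim\rho|Z|+\delta^2,\qquad i=0,1. \]
As $\rho$ is small, either inequality gives $|Z|\lesssim|\Delta I'|+\delta^2$. Taking the difference and using convexity, we get $|\Delta I'|^2\lesssim\rho|\Delta I'|+\delta^2$. Hence $|\Delta I'|\lesssim\rho$, which proves~\eqref{steep}.
\end{proof}

\section{Application to the speed of instability}\label{s3}

\paraga Our perturbations will depend on the first three forcing angles only. The first three components of $\alpha$ form a Diophantine vector, so we may assume that $m=3$. Put $d=n-1\geq3$. The second approximation result gives a long path along which there are always $d+1$ independent near-resonances.

\begin{proposition}\label{dio2}
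Let $\alpha\in\R^3$ be Diophantine with exponent $\tau$. There are arbitrarily large $K$ for which the following holds with $\delta=K^{-(3d-4)/2}$. There is a polygonal line $\Gamma\subset\R^d$ of length $O(1)$, whose endpoints are within $O(K^{-1})$ of $0$ and of $(0,\dots,0,1)$, such that for each $\omega\in\Gamma$ one can find $d+1$ vectors $(k^j,l^j)\in\Z^d\times\Z^3$ with
\begin{gather}
|(k^j,l^j)|\lesssim K,\qquad|k^j\cdot\omega+l^j\cdot\alpha|\lesssim K\delta,\label{res}\\
\max_j|k^j\cdot\xi+\sigma\,l^j\cdot\alpha|\gtrsim K^{-d(\tau+1)}|(\xi,\sigma)|,\qquad(\xi,\sigma)\in\R^d\times\R.\label{nondeg}
\end{gather}
\end{proposition}

Fix such a large $K$, and let $C_3$ be the constant in the first inequality of~\eqref{res}. Write $\theta=(q,x)\in\T\times\T^d$, and define
\[ V(q)=1-\cos q,\qquad W(x,\varphi)=\sum_{|(k,l)|\leq C_3K}\big(1-\cos(k\cdot x+l\cdot\varphi)\big), \]
\[ f=-\delta^2V(q)\big(1+\mu W(x,\varphi)\big),\qquad\mu=e^{-AK}. \]
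The constant $A$ will be chosen large, independently of $K$. In particular we require $\mu|W|_s\leq1$, so that $|f|_s\leq\eps:=2(1+\cosh s)\delta^2$. Since $3d-4=3n-7$, we have
\begin{equation}\label{Keps}
K\lesssim\eps^{-1/(3n-7)} .
\end{equation}

Taking $\delta t$ as the new time, the system defined by $\frac12|I|^2+f(\theta,t\alpha)$ becomes the Euler--Lagrange system of
\[ L=\tfrac12\dot q^2+\tfrac12|\dot x|^2+V(q)\big(1+\mu W(x,t\beta)\big),\qquad\beta=\alpha/\delta, \]
and $I=\delta(\dot q,\dot x)$. We lift $(q,x)$ to $\R\times\R^d$. We write $O^*(u)$ for a quantity bounded in modulus by $K^Cu$, with $C$ independent of $K$ and $A$. For example, $\delta^{-1}$ and the $C^1$ norm of $W$ are $O^*(1)$.

For $w\in\R^d$, define the Poincar\'e--Melnikov integrals
\[ \cM^\pm_w(x,\varphi)=\int_0^\infty\frac{2}{\cosh^2u}\,W(x\pm uw,\varphi\pm u\beta)\,du,\qquad\cM_w=\cM_w^++\cM_w^- . \]
They are Lipschitz in $(w,x,\varphi)$ with constant $O^*(1)$. The next lemma plays the role of a lower bound on the splitting in all directions.

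\begin{lemma}\label{split}
There is $C_4>0$, independent of $A$, such that for $K$ large, $\omega\in\Gamma$ and $w=\omega/\delta$,
\[ \cM_w(\xi,\sigma\beta)-\cM_w(0,0)\geq e^{-C_4K}\mu^{1/2}\qquad\text{if }\ |(\xi,\sigma)|=\mu^{1/4}. \]
\end{lemma}

\begin{proof}
We have
\[ \int_\R\frac{2\cos\lambda u}{\cosh^2u}\,du=\frac{2\pi\lambda}{\sinh(\pi\lambda/2)}=:c(\lambda)\geq4e^{-\pi|\lambda|/2}, \]
and therefore
\[ \cM_w(\xi,\sigma\beta)-\cM_w(0,0)=\sum_{|(k,l)|\leq C_3K}c\Big(\frac{k\cdot\omega+l\cdot\alpha}{\delta}\Big)\big(1-\cos(k\cdot\xi+\sigma\,l\cdot\beta)\big). \]
All the terms are non-negative. The arguments of the cosines are $O^*(\mu^{1/4})$, hence less than $\pi$ in modulus. By~\eqref{res}, the terms indexed by the $(k^j,l^j)$ have coefficients at least $e^{-O(K)}$. By~\eqref{nondeg}, applied to $(\xi,\sigma/\delta)$, one of them has an argument of modulus $\gtrsim K^{-d(\tau+1)}\mu^{1/4}$. This term alone gives the estimate.
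\end{proof}

\paraga We also need the action of one turn of the pendulum. It is computed in the appendix.

\begin{lemma}\label{action}
Let $t_1-t_0\geq\mu^{-2}$ and $x_1-x_0-(t_1-t_0)w=O^*(1)$. The minimum of $\int_{t_0}^{t_1}L\,dt$, over the $H^1$ curves going from $(\pi,x_0)$ to $(3\pi,x_1)$, equals
\[ 8+w\cdot(x_1-x_0)-\tfrac12|w|^2(t_1-t_0)+\mu\cM^+_w(x_0,t_0\beta)+\mu\cM^-_w(x_1,t_1\beta)+O^*(\mu^2). \]
It is attained by a solution such that $\pi<q<3\pi$ on $(t_0,t_1)$, $\dot q=O(1)$ and $\dot x=w+O^*(\mu)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thminst}]
We take $A>2C_4$. Choose points $\omega_0,\dots,\omega_{\cN-1}$ of $\Gamma$, going from its first endpoint to its last, with $|\omega_i-\omega_{i-1}|\leq\mu^2$ and $\cN\lesssim\mu^{-2}$. Put $w_i=\omega_i/\delta$. By the pigeonhole principle, there is a positive integer multiple $\cT$ of $2\mu^{-2}$ with
\[ \cT\lesssim\mu^{-11},\qquad\dist(\cT\beta,2\pi\Z^3)\leq\mu^3 . \]
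Then $\dist(i\cT\beta,2\pi\Z^3)\lesssim\mu$ for $0\leq i\leq\cN$. Let $\bar x_0=0$, and let $\bar x_{i+1}$ be a point of $2\pi\Z^d$ nearest to $\bar x_i+\cT w_i$.

Let $\mathcal B$ be the closed ball of radius $\mu^{1/4}$ around the origin of $\R^d\times\R$. For $\zeta=(\xi,\sigma)$ and $\zeta'=(\xi',\sigma')$ in $\mathcal B$, let $S_i(\zeta,\zeta')$ be the least action of a curve which is at $((2i+1)\pi,\bar x_i+\xi)$ at time $i\cT+\sigma$, and at $((2i+3)\pi,\bar x_{i+1}+\xi')$ at time $(i+1)\cT+\sigma'$. This is a continuous function. By periodicity in $q$, it is given by Lemma~\ref{action} with $w=w_i$. Fix $\zeta_0=\zeta_\cN=0$, and choose $\zeta_1,\dots,\zeta_{\cN-1}\in\mathcal B$ minimizing
\[ \sum_{i=0}^{\cN-1}S_i(\zeta_i,\zeta_{i+1}). \]

We claim that each $\zeta_i$ is interior to $\mathcal B$. Both $w_i-w_{i-1}$ and $|w_i|^2-|w_{i-1}|^2$ are $O^*(\mu^2)$. So Lemma~\ref{action} gives, for $0<i<\cN$ and $\zeta=(\xi,\sigma)\in\mathcal B$,
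\[ S_{i-1}(\zeta_{i-1},\zeta)+S_i(\zeta,\zeta_{i+1})=c_i+\mu\cM_{w_i}(\xi,\sigma\beta)+O^*(\mu^2), \]
where $c_i$ does not depend on $\zeta$. By Lemma~\ref{split}, the value of this expression at any boundary point exceeds its value at $0$ by at least $e^{-C_4K}\mu^{3/2}-O^*(\mu^2)$. This is positive for $K$ large, since $A>2C_4$, and the claim follows.

Now concatenate the minimizers given by Lemma~\ref{action} into a curve defined on $[0,\cN\cT]$. Its $q$-component is less than $(2i+1)\pi$ just before the $i$-th junction, and greater just after. So any $H^1$ curve which has the same endpoints and is close enough in the $C^0$ norm crosses $q=(2i+1)\pi$ near that junction, at a time and a position described by some $\zeta_i'\in\mathcal B$. Its action is then at least $\sum_iS_i(\zeta_i',\zeta_{i+1}')$. The concatenated curve is therefore a local minimizer of the action, and hence a solution.

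By the last assertion of Lemma~\ref{action}, $I=\delta(\dot q,\dot x)$ is within $O(\delta)$ of $(0,\omega_0)$ at the beginning, and of $(0,\omega_{\cN-1})$ at the end. In the original time, the duration is $\cN\cT/\delta\leq e^{14AK}$. Letting $K\to\infty$ and using~\eqref{Keps} concludes the proof.
\end{proof}

\section{Proof of the approximation results}\label{s4}

\paraga The first result is a form of Dirichlet's theorem. The bound on $P(\Lambda')$ comes from choosing the smallest possible period.

\begin{proof}[Proof of Proposition~\ref{dio1}]
We may assume that $w\in\Lambda$. Let $\cL^*\subset\Lambda$ be the dual lattice of $\cL\cap\Lambda$. As $\Lambda$ is spanned by short vectors, the non-zero vectors of $\cL^*$ have norm at least $K^{-1}$. Let $T\geq0$ be the smallest number such that $|Tw-p|\leq(2K)^{-1}$ for some non-zero $p\in\cL^*$. It exists by Minkowski's theorem, and it is positive. Fix such a $p$, and define $\Lambda'$ as in the statement.

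Let $F=\Lambda\cap\Lambda'^\perp$, $r=\dim F$ and $w'=\Pi_Fw$. Since $p\in F$, both $T|w-w'|$ and $|Tw'-p|$ are at most $(2K)^{-1}$. Hence $T|w'|\geq(2K)^{-1}\geq T|w-w'|$, so $|w'|\geq|w|/2$. Consider the cylinder
\[ \{tw'+z \;|\; |t|\leq T/2,\ z\in F,\ z\perp w',\ |z|\leq(4K)^{-1}\}. \]
Each of its points is within $(2K)^{-1}$ of some $tw$ with $|t|\leq T/2$. By the minimality of $T$, it contains no non-zero point of $\cL^*$.

The lattice $\cL^*\cap F$ is dual to $\Pi_F(\cL\cap\Lambda)$, so its covolume is $|\Lambda'|/|\Lambda|$. Minkowski's theorem in $F$ then gives
\[ T|w|K^{-(r-1)}\leq C_\nu|\Lambda'|/|\Lambda| . \]
This is the required inequality, since $K^r|\Lambda'|/|\Lambda|=P(\Lambda)/P(\Lambda')$.
\end{proof}

\paraga For the second result we use a zigzag between two periodic approximations of $\alpha$. If their periods are of order $T$, its edges have length of order $T^{-1}$. This is much larger than the approximation error $T^{-3/2}$, and the gap between the two is the source of the gain in Theorem~\ref{thminst}.

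\begin{proof}[Proof of Proposition~\ref{dio2}]
\emph{Step 1: two periodic vectors.} Let $\hat\alpha=\alpha/|\alpha_1|$, and let $\|\cdot\|$ denote the distance to $\Z^3$. There are infinitely many integers $q$ such that $\|q\hat\alpha\|<\|q'\hat\alpha\|$ for all $1\leq q'<q$. Take a large one. By Dirichlet's theorem, some $1\leq q'<q$ satisfies $\|q'\hat\alpha\|\lesssim q^{-1/2}$. Let $p$ and $p'$ be the integer vectors nearest to $q\hat\alpha$ and $q'\hat\alpha$. They are linearly independent, for otherwise $p=(q/q')p'$, and then $\|q\hat\alpha\|\geq\|q'\hat\alpha\|$. Set
\[ T=T_0=\frac q{|\alpha_1|},\qquad T_1=\frac{q+q'}{|\alpha_1|},\qquad v^0=\frac p{T_0},\qquad v^1=\frac{p+p'}{T_1}. \]
The vectors $v^0,v^1$ are independent and periodic, with periods $T_0,T_1\in[T,2T]$. The segment $v(u)=(1-u)v^0+uv^1$ satisfies
\begin{equation}\label{close}
|v(u)-\alpha|\lesssim T^{-3/2},\qquad0\leq u\leq1 .
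\end{equation}
We take $K=T^{1/(d-2)}$, so that $K\delta=T^{-3/2}$.

\emph{Step 2: an expansion in base $K$.} Let $\mathcal G$ be the additive group of affine functions $g:[0,1]\to\R$ such that $T_0g(0)$ and $T_1g(1)$ are integers. It has the basis
\[ g_1(u)=(1-u)/T_0,\qquad g_2(u)=u/T_1 . \]
Call $g\in\mathcal G$ \emph{flat} if $|g(1)-g(0)|\leq2/T$. By~\eqref{close}, the three components $v_1,v_2,v_3$ of $v(\cdot)$ are flat elements of $\mathcal G$. For $3\leq j\leq d-1$, choose $g_j\in\mathcal G$ with values in $[K^{j-2}/T,(K^{j-2}+1)/T]$. This is possible because $T_0,T_1\geq T$, and these functions are flat.

We claim that for $2\leq j\leq d-1$, every flat $g$ with $|g(0)|\lesssim K^{j-1}/T$ is a combination of $g_1,\dots,g_j$ with integer coefficients $O(K)$. To see this, subtract from $g$ an integer multiple of $g_i$, for $i=j,j-1,\dots,3$ in turn, so that the value of the remainder at $0$ becomes at most $g_i(0)$ in modulus. Each of these integers is $O(K)$. The last remainder $\tilde g$ satisfies $|\tilde g(0)|\lesssim K/T$, and flatness gives $|\tilde g(1)-\tilde g(0)|\lesssim K/T$. As $\tilde g=T_0\tilde g(0)g_1+T_1\tilde g(1)g_2$, the claim follows.

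\emph{Step 3: one edge.} Let $g_d\in\mathcal G$ be any flat function with $|g_d(0)|\leq2$, and consider the segment
\[ \omega(u)=(g_1(u),\dots,g_d(u)),\qquad0\leq u\leq1 . \]
Recall that $K^{d-2}=T$. For $3\leq j\leq d$, Step 2 expresses $g_j$ in terms of $g_1,\dots,g_{j-1}$. This gives $d-2$ linearly independent vectors $k^j\in\Z^d$ of norm $O(K)$ with $k^j\cdot\omega(u)\equiv0$. Step 2 also expresses each $v_i$ in terms of $g_1,\dots,g_{d-1}$. This gives three vectors $\tilde k^i\in\Z^d$ of norm $O(K)$ with $\tilde k^i\cdot\omega(u)+v_i(u)\equiv0$. If $e_1,e_2,e_3$ is the standard basis of $\Z^3$, then by~\eqref{close} the $d+1$ vectors $(k^j,0)$ and $(\tilde k^i,e_i)$ satisfy~\eqref{res} at every point of the segment.

To prove~\eqref{nondeg}, let $D$ be the square matrix with rows $(k^j,0)$ and $(\tilde k^i,\alpha_i)$, and suppose that $D(\xi,\sigma)=0$. The vectors $\omega(0)$ and $\omega(1)$ are independent, as their first two components show, so they span the orthogonal complement of the $k^j$. Thus $\xi=z_0\omega(0)+z_1\omega(1)$ for some real $z_0,z_1$, and the last three rows give
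\[ \sigma\alpha=z_0v^0+z_1v^1 . \]
A Diophantine vector of $\R^3$ lies in no rational plane (this is where three frequencies are needed). So $\sigma=0$, and then $z_0=z_1=0$. Hence $\det D\neq0$.

Expanding along the last column, we find $\det D=l\cdot\alpha$ with $l\in\Z^3\setminus\{0\}$ and $|l|\lesssim K^d$. Therefore $|\det D|\gtrsim K^{-d\tau}$. The cofactors of $D$ are $O(K^d)$, so $\|D^{-1}\|\lesssim K^{d(\tau+1)}$, which is~\eqref{nondeg}.

\emph{Step 4: the zigzag.} For $0\leq i\leq\lceil T\rceil$, choose $b_i\in[i/T,(i+1)/T]$ with $T_0b_i\in\Z$ if $i$ is even and $T_1b_i\in\Z$ if $i$ is odd. Let $\Gamma$ be the polygonal line whose $i$-th vertex is $(g_1(0),\dots,g_{d-1}(0),b_i)$ for even $i$ and $(g_1(1),\dots,g_{d-1}(1),b_i)$ for odd $i$. Since $|b_{i+1}-b_i|\leq2/T$, each edge is a segment as in Step 3, and has length $O(T^{-1})$. So $\Gamma$ has length $O(1)$. Finally $g_1,\dots,g_{d-1}$ are $O(K^{-1})$, so the endpoints are as stated.
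\end{proof}

\appendix

\section{Technical estimates}

\begin{proof}[Proof of Lemma~\ref{average}]
Let $\tilde H=h(I)+\alpha\cdot J+f(\theta,\varphi,I)$. For $D\subseteq B_{3R/4}\times\R^m$, let $D_r$ be its open $r$-neighbourhood in $\R^N$. We use the Normal Form Lemma of \cite{Pos93} in the following form, with constants $c_0,C'>0$ depending only on $N,s,M$. Suppose that $K\geq C'$, that $C'\sqrt\eps\leq r\leq c_0$, and that
\[ |k\cdot(\nabla h(I),\alpha)|\geq C'Kr\qquad\text{for }(I,J)\in D,\ k\in\Z^N\setminus E,\ |k|\leq K. \]
Then there is an analytic symplectic embedding $\Phi:\T^N\times D_{r/2}\to\T^N\times D_r$, moving the actions by at most $r/8$, such that
\[ \tilde H\circ\Phi=h(I)+\alpha\cdot J+g+\tilde f . \]
Here all the Fourier modes of $g$ belong to $E$, $|g|\lesssim\eps$, and $\tilde f$ and its first derivatives in the angles are $O(\eps e^{-c_0K})$.

The image of $\Phi$ contains $\T^N\times D$. Indeed, let $y\in D$ and write $B(y,\cdot)$ for open balls. The intersection of $\Phi(\T^N\times\overline{B(y,r/3)})$ with the connected set $\T^N\times B(y,r/6)$ is non-empty, closed and open in that set, so it is the whole set.

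Lift the given solution to a solution of $\tilde H$, and let $D$ be the curve traced by $(I,J)$ over $\cJ$. Take $r=C'\delta$ and $C_0=\max\{C',C'^2\}$, and let $(I',J')$ be the actions of the preimage of the solution under $\Phi$. The first estimate in~\eqref{cons} follows from the conservation of $\tilde H\circ\Phi$. The gradient of $g$ in the angles lies in $E$, so the time derivative of $\Pi_{E^\perp}(I',J')$ is $O(\eps e^{-c_0K})$. This gives the second estimate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{action}]
Write $L=\ell+w\cdot\dot x-\frac12|w|^2$, where
\[ \ell=\tfrac12\dot q^2+\tfrac12|\dot x-w|^2+V(q)\big(1+\mu W(x,t\beta)\big)\geq V(q) . \]
We have to show that the minimum of $\int\ell\,dt$ is
\begin{equation}\label{goal}
8+\mu\cM_w^+(x_0,t_0\beta)+\mu\cM_w^-(x_1,t_1\beta)+O^*(\mu^2).
\end{equation}

\emph{Upper bound.} The separatrix $q_0(t)=4\arctan e^t$ satisfies $\frac12\dot q_0^2=V(q_0)=2/\cosh^2t$. Let $t'$ be the midpoint of $[t_0,t_1]$. Take $q(t)=q_0(t-t_0)$ for $t\leq t'-1$ and $q(t)=2\pi+q_0(t-t_1)$ for $t\geq t'+1$, with $q$ affine in between. Take $x$ affine, so that $\dot x-w=O^*((t_1-t_0)^{-1})$. Then $\int|\dot x-w|^2\,dt=O^*(\mu^2)$. In the argument of $W$, replacing $x(t)$ by $x_0+(t-t_0)w$ on the first half and by $x_1+(t-t_1)w$ on the second half costs $O^*(\mu^2)$. The middle interval and the tails of the integrals contribute $O^*(e^{-(t_1-t_0)})$. So this curve gives the value~\eqref{goal}.

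\emph{Lower bound.} For $z\in[0,\pi]$ and $u\geq0$, let $\psi_u(z)=4\arctan(e^{-u}\tan(z/4))$, which is the flow of $\dot z=-2\sin(z/2)$. Define
\[ U_1(z,x,t)=\int_0^\infty V(\psi_u(z))\,W(x+uw,(t+u)\beta)\,du,\qquad U=4\big(1-\cos(z/2)\big)+\mu U_1 . \]
Differentiating along the flow gives
\begin{equation}\label{transport}
-2\sin(z/2)\,\partial_zU_1+w\cdot\partial_xU_1+\partial_tU_1=-V(z)W(x,t\beta) .
\end{equation}
Since $\psi_u(z)\lesssim e^{-u}z$ and $|\psi_u'(z)|\lesssim e^{-u}$, we have $|\partial_zU_1|^2+|\partial_xU_1|^2=O^*(V(z))$.

Given any admissible curve, put $z(t)=\dist(q(t),2\pi\Z)$. Then $V(z)=V(q)$, and $|\dot z|=|\dot q|$ almost everywhere. Completing the squares in $\dot z$ and $\dot x-w$, and using~\eqref{transport} and $V(z)=2\sin^2(z/2)$, we obtain
\begin{align*}
\ell+\frac d{dt}U(z,x,t)&\geq-\tfrac12|\partial_zU|^2-\tfrac12|\partial_xU|^2+w\cdot\partial_xU+\partial_tU+V(z)(1+\mu W)\\
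&=-\tfrac12\mu^2\big(|\partial_zU_1|^2+|\partial_xU_1|^2\big)\geq-K^C\mu^2\ell .
\end{align*}
Let $t_*$ be a time with $q(t_*)=2\pi$. Along the curve, $U$ equals $4+\mu\cM_w^+(x_0,t_0\beta)$ at time $t_0$ and vanishes at time $t_*$. Integrating gives
\[ \int_{t_0}^{t_*}\ell\,dt\geq4+\mu\cM_w^+(x_0,t_0\beta)-O^*(\mu^2). \]
The same argument with time reversed applies on $[t_*,t_1]$, and~\eqref{goal} follows.

\emph{The minimizer.} A minimizer exists by the direct method. Folding $q$ into $[\pi,3\pi]$ by reflections in the odd multiples of $\pi$ does not change the action, so we may assume that $\pi\leq q\leq3\pi$. Like any minimizer, this curve is a smooth solution of
\[ \ddot q=(1+\mu W)\sin q,\qquad\ddot x=\mu V(q)\,\partial_xW . \]
If $q$ took the value $\pi$ or $3\pi$ at an interior time, then $\dot q$ would vanish there and $q$ would be constant, which is absurd. By~\eqref{goal}, both $\int\dot q^2\,dt$ and $\int V(q)\,dt$ are $O(1)$. The first bound, together with $|\ddot q|\leq2$, gives $\dot q=O(1)$. The second shows that the oscillation of $\dot x$ is $O^*(\mu)$. Since the mean of $\dot x$ is $w+O^*(\mu^2)$, the proof is complete.
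\end{proof}

\end{document}
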